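# A short proof of the Stein characterization of $G$-normal distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Peng and Song characterized the $G$-normal distribution by a Stein identity that holds under maximizing measures. Their proof uses the regularity theory of fully nonlinear parabolic equations, several weak compactness arguments, and the $G$-martingale representation theorem. We give a short proof that uses none of these. Its only non-elementary input is the well-posedness of the $G$-heat equation, which is already needed to define the distribution. The proof also covers zero lower variance, where solutions of the equation need not be differentiable.

## 1. The theorem

Fix $0\le\underline\sigma\le\overline\sigma<\infty$ and put
$$G(a)=\tfrac12(\overline\sigma^2a^+-\underline\sigma^2a^-),\qquad Lf(x)=G(f''(x))-\tfrac x2f'(x).$$
The function $G$ is nondecreasing, positively homogeneous, and Lipschitz with constant $K=\overline\sigma^2/2$. Let $C_{b,Lip}$ be the space of bounded Lipschitz functions on $\mathbb R$, and let $C_b^2$ be the space of $C^2$ functions $f$ with $f,f',f''$ bounded.

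For $\varphi\in C_{b,Lip}$, let $u(t,x)=P_t\varphi(x)$ be the viscosity solution of the $G$-heat equation
$$u_t=G(u_{xx})\tag{1}$$
with $u(0,\cdot)=\varphi$. Peng's *$G$-normal distribution* [8] is the functional $\mathcal N_G[\varphi]=P_1\varphi(0)$.

Write $\mu[\varphi]=\int\varphi\,d\mu$, and consider a sublinear expectation
$$\mathcal N[\varphi]=\max_{\mu\in\Theta}\mu[\varphi],\qquad\varphi\in C_{b,Lip},$$
where $\Theta$ is a set of Borel probability measures on $\mathbb R$. The *realizations* of $\varphi$ are the elements of $\Theta_\varphi=\{\mu\in\Theta:\mu[\varphi]=\mathcal N[\varphi]\}$.

**Theorem.** *Suppose that $m:=\sup_{\mu\in\Theta}\mu[|x|]<\infty$. The following are equivalent.*

- **(a)** $\mathcal N=\mathcal N_G$.
- **(b)** $\mu[Lf]=0$ *for every $f\in C_b^2$ and every $\mu\in\Theta_f$.*
- **(c)** $\sup_{\mu\in\Theta_f}\mu[Lf]=0$ *for every $f\in C_b^2$.*
- **(d)** $\inf_{\mu\in\Theta_f}|\mu[Lf]|=0$ *for every $f\in C_b^2$.*

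The implications (b)⇒(c)⇒(d) are trivial. We prove (a)⇒(b) in Section 3 and (d)⇒(a) in Section 4.

### Previous work

The linear case is Stein's characterization of the normal law [13]. The equivalence of (a), (b) and (c) is the main result of Hu, Peng and Song [3, Proposition 1.2, Theorem 1.5 and Corollary 3.1]. They assume that $\Theta$ is weakly compact and that $|x|$ is uniformly integrable over $\Theta$, which implies $m<\infty$.

Theirs is the only proof of the full equivalence that I know. It has three ingredients:

1. Formulas for one-sided derivatives of sublinear expectations, proved by extracting weak limits of realizations.
2. The $C^{1,2}$ regularity of solutions of (1), used in both directions. For $\underline\sigma>0$ this comes from the theory of uniformly parabolic equations [4].
3. For (a)⇒(b), $G$-Brownian motion, its stochastic integral, and the $G$-martingale representation theorem [9].

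Song [10, Lemma 4.1] turned the converse direction into an integral formula for $\mathcal N_G-\mathcal N$, using ingredients 1 and 2. The recent refinement of this method in [12] also relies on regularity and assumes $\underline\sigma>0$.

### What is new

The proof below removes all three ingredients.

- **(a)⇒(b) is proved directly.** The function $f+t\psi$ is a subsolution of (1) for small $|t|$ if $\psi$ lies uniformly below $G(f'')$, and a supersolution if it lies uniformly above. Using the first for $t>0$ and the second for $t<0$ gives the two halves of the identity, for every realization at once.
- **(d)⇒(a) uses only approximate classical solutions.** We construct them from an ordinary differential equation, with one summation by parts.
- **The case $\underline\sigma=0$ needs no separate treatment.** It is included in the statement of [3], but the regularity used in the proof there fails in this case (Remark 1).

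Some ideas in Section 4 are borrowed. The interpolation in Lemma 1 is that of [3, 10], reparametrized, and we differentiate it by the standard envelope argument [6]. Song [11], motivated by Krylov [5], inserted approximate solutions into such an interpolation for a first-order equation. The estimate in Lemma 2 is a discrete form of the classical $H^{-1}$ contraction for nonlinear diffusions [1]. Difference schemes for (1) are well known; see [7] and its references. No result from these papers is used.

## 2. What we use about the equation

We use the following standard facts; see [8, Appendix C], and [2] for the general theory. They hold for all $0\le\underline\sigma\le\overline\sigma$.

> **Existence and comparison.** For each $\varphi\in C_{b,Lip}$, equation (1) has a bounded continuous viscosity solution with initial value $\varphi$. Suppose that $u$ is a viscosity subsolution and $v$ is a viscosity supersolution, both continuous on $[0,T]\times\mathbb R$ and bounded in absolute value by $C(1+|x|)$. If $u\le v$ at $t=0$, then $u\le v$ everywhere.

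A $C^{1,2}$ function with $v_t\le G(v_{xx})$ is a viscosity subsolution, and one with $v_t\ge G(v_{xx})$ is a viscosity supersolution.

Equation (1) is invariant under translations, addition of constants, and the scaling $(t,x)\mapsto(r^2t,rx)$. By comparison, therefore, $P_t$ is an order-preserving map of $C_{b,Lip}$ into itself, and
$$P_{s+t}=P_sP_t,\qquad \mathcal N_G[\varphi(\sqrt t\,\cdot)]=P_t\varphi(0).\tag{2}$$

## 3. Proof of (a)⇒(b)

Let $f\in C_b^2$ and $\mu\in\Theta_f$, and put $g=G(f'')$. For $\psi\in C_b^2$ and $|t|<\frac12$, define
$$F(t)=\int(f+t\psi)(\sqrt{1-t}\,x)\,\mu(dx).$$
Since $\mu[|x|]<\infty$, dominated convergence gives
$$F'(0)=\mu[\psi-\tfrac x2f'].$$
By (a) and (2),
$$F(t)\le P_{1-t}(f+t\psi)(0),\qquad F(0)=P_1f(0).\tag{3}$$
Note also that $G(f''+s\psi'')\to g$ uniformly as $s\to0$.

*Suppose that $\sup(\psi-g)<0$.* For small $t>0$, the function $(s,x)\mapsto f(x)+s\psi(x)$ is a subsolution on $0\le s\le t$. Hence $f+t\psi\le P_tf$, and (3) gives
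$$F(t)\le P_{1-t}P_tf(0)=F(0).$$
Thus $\mu[\psi-\frac x2f']\le0$.

*Suppose that $\inf(\psi-g)>0$.* For small $t>0$, the same function is a supersolution on $-t\le s\le0$. Hence $P_t(f-t\psi)\le f$, and (3) gives
$$F(-t)\le P_1P_t(f-t\psi)(0)\le F(0).$$
Thus $\mu[\psi-\frac x2f']\ge0$.

The bounded continuous function $g$ is a bounded pointwise limit of functions $\psi\in C_b^2$ of either kind. Indeed, take $\chi_n\in C_c^\infty$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $[-n,n]$, and a polynomial $p_n$ within $1/n$ of $g$ on the support of $\chi_n$. Then the functions $\chi_n(p_n\pm2/n)\pm(1-\chi_n)(\|g\|_\infty+1)$ have the required properties.

Passing to the limit in the two inequalities gives $\mu[g-\frac x2f']=0$, which is (b). ∎

## 4. Proof of (d)⇒(a)

Let $C_b^{1,2}$ be the space of functions $v$ on $[0,1]\times\mathbb R$ for which $v,v_t,v_x,v_{xx}$ are bounded and continuous. Call $v\in C_b^{1,2}$ an *$\varepsilon$-solution* if $|v_t-G(v_{xx})|\le\varepsilon$ everywhere. Write $\langle x\rangle=\sqrt{1+x^2}$.

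**Lemma 1.** *If (d) holds and $v$ is an $\varepsilon$-solution, then $|\mathcal N[v(0,\cdot)]-v(1,0)|\le\varepsilon$.*

*Proof.* For $0\le r\le1$ put $f_r(x)=v(1-r^2,rx)$ and $w(r)=\mathcal N[f_r]$. Then $w(0)=v(1,0)$ and $w(1)=\mathcal N[v(0,\cdot)]$. For $r>0$, with the derivatives of $v$ evaluated at $(1-r^2,rx)$,
$$\partial_rf_r=-2rv_t+xv_x=-\frac2r\,Lf_r-2r\bigl(v_t-G(v_{xx})\bigr).\tag{4}$$
The middle expression is bounded by $C(1+|x|)$. Since $m<\infty$, the function $w$ is Lipschitz.

Let $w$ be differentiable at $r\in(0,1)$, and let $\mu\in\Theta_{f_r}$. The function $s\mapsto w(s)-\mu[f_s]$ is nonnegative and vanishes at $s=r$, so $w'(r)=\mu[\partial_rf_r]$. By (4),
$$|w'(r)|\le\frac2r\,|\mu[Lf_r]|+2r\varepsilon.$$
Taking the infimum over $\mu\in\Theta_{f_r}$ gives $|w'(r)|\le2r\varepsilon$. Integrate over $[0,1]$. ∎

**Lemma 2.** *For every $\varphi\in C_{b,Lip}$ and $\varepsilon>0$, there is an $\varepsilon$-solution $v$ with $|v(0,x)-\varphi(x)|\le\varepsilon\langle x\rangle$ for all $x$.*

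*Proof.* Cutting off and mollifying gives a function in $C_c^\infty$ within $\frac\varepsilon2\langle x\rangle$ of $\varphi$. So we may assume that $\varphi\in C_c^\infty$.

*Solve the equation on a lattice.* For $0<h<1$ and $z\in\ell^2(\mathbb Z)$, put
$$(Dz)_i=z_{i+1}-z_i,\qquad(\Delta z)_i=h^{-2}(z_{i+1}-2z_i+z_{i-1}).$$
The map $z\mapsto G(\Delta z)$, with $G$ applied to each coordinate, is Lipschitz from $\ell^2$ to $\ell^2$. By Picard's theorem, there is $u\in C^1([0,\infty);\ell^2)$ with
$$\dot u=G(\Delta u),\qquad u_i(0)=\varphi(ih).$$
Let $z(t)=u(t+\delta)-u(t)$ with $\delta>0$. Since $G$ is nondecreasing, $(\Delta z)_i\,\dot z_i\ge0$ for every $i$. Summation by parts gives
$$\frac d{dt}\|Dz\|_2^2=-2h^2\sum_i(\Delta z)_i\,\dot z_i\le0.$$
So $\|Dz(t)\|_2\le\|Dz(0)\|_2$. Dividing by $\delta$ and letting $\delta\to0$ gives $\|D\dot u(t)\|_2\le\|D\dot u(0)\|_2$. The vector $D\dot u(0)$ has $O(1/h)$ nonzero entries, each of size at most $Kh\|\varphi'''\|_\infty$. Therefore
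$$|\dot u_{i+1}(t)-\dot u_i(t)|\le C\sqrt h\qquad\text{for all }i\text{ and }t,\tag{5}$$
with $C$ independent of $h$.

*Interpolate.* Let $\Lambda(y)=(1-|y|)^+$, and let $B=\Lambda*\Lambda$ be the cubic B-spline. Both functions are nonnegative and vanish outside $(-2,2)$. The integer translates of $\Lambda$ sum to $1$, and hence so do those of $B$. Since $\Lambda''=\delta_{-1}-2\delta_0+\delta_1$ as a distribution, $B$ is $C^2$ and
$$B''(y)=\Lambda(y+1)-2\Lambda(y)+\Lambda(y-1).$$
Define
$$v(t,x)=\sum_iu_i(t)\,B(x/h-i).$$
Then $v\in C_b^{1,2}$, $\ |v(0,x)-\varphi(x)|\le2h\|\varphi'\|_\infty$, and
$$v_t=\sum_i\dot u_i\,B(x/h-i),\qquad v_{xx}=\sum_i(\Delta u)_i\,\Lambda(x/h-i).$$
Both sums are convex combinations over $I=\{i:|i-x/h|<2\}$, a set of at most four consecutive integers. Since $G$ is nondecreasing and $G((\Delta u)_i)=\dot u_i$, both $v_t$ and $G(v_{xx})$ lie between $\min_{i\in I}\dot u_i$ and $\max_{i\in I}\dot u_i$. By (5),
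$$|v_t-G(v_{xx})|\le3C\sqrt h.$$
Now take $h$ small. ∎

**End of the proof.** Given $\varphi\in C_{b,Lip}$ and $\varepsilon>0$, take $v$ from Lemma 2. By Lemma 1,
$$|\mathcal N[\varphi]-v(1,0)|\le\varepsilon(1+m)+\varepsilon.$$
Since $0\le\langle x\rangle''\le1$, the functions $v\pm\varepsilon\bigl(\langle x\rangle+(1+K)t\bigr)$ are respectively a supersolution and a subsolution of (1). At $t=0$ they lie respectively above and below $\varphi$. Comparison at $(t,x)=(1,0)$ gives
$$|\mathcal N_G[\varphi]-v(1,0)|\le\varepsilon(2+K).$$
Hence $|\mathcal N[\varphi]-\mathcal N_G[\varphi]|\le\varepsilon(4+m+K)$. Letting $\varepsilon\to0$ proves (a), and with it the theorem. ∎

## 5. Two remarks

Neither remark is needed for the proof.

**Remark 1 (regularity).** If $\underline\sigma>0$ and one grants the regularity theory used in [3], the construction in Lemma 2 can be skipped: take $v(t,x)=P_{t+\delta}\varphi(x)$ with $\delta$ small.

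For $\underline\sigma=0$ this shortcut is unavailable. Take $\overline\sigma^2=2$, so that $G(a)=a^+$, and let
$$u(t,x)=-e^{-t}|\sin x|.$$
This solves (1) classically for $x\notin\pi\mathbb Z$. At a point with $t>0$ and $x\in\pi\mathbb Z$, no smooth function touches $u$ from below. Any smooth $\phi$ touching $u$ from above there has $\phi_t=0\le G(\phi_{xx})$. So $u$ is a viscosity solution with bounded Lipschitz initial value, and $u(t,\cdot)$ has corners for every $t$.

**Remark 2 (the moment assumption).** The assumption $m<\infty$ follows from (a). If $\Theta$ is tight, it also follows from (d), applied only to functions that are constant outside a compact set. So for weakly compact $\Theta$ the theorem needs no integrability hypothesis.

To see this, fix $f\in C_b^2$ with $f\ge0$, $f(0)=0$, and $f(x)=1$ for $|x|\ge1$. Put $c=\|G(f'')\|_\infty$ and $w(r)=\mathcal N[f(r\,\cdot)]$ for $0<r\le1$.

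- Under (a), comparison with the supersolution $f+ct$ gives $w(r)=P_{r^2}f(0)\le cr^2$.
- Under (d), the bound $|xf'(rx)|\le\|f'\|_\infty/r$ makes $w$ locally Lipschitz without any moment assumption. The computation in Lemma 1, applied to the $c$-solution $v(t,x)=f(x)$, gives $|w'(r)|\le2cr$ almost everywhere. Tightness gives $w(0+)=0$, so again $w(r)\le cr^2$.

In both cases $\mu(|x|\ge R)\le w(1/R)\le c/R^2$ for all $\mu\in\Theta$ and $R\ge1$. Hence $m\le1+c$.

## References

[1] H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in *Contributions to Nonlinear Functional Analysis*, Academic Press, 1971, 101–156.

[2] M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[3] M. Hu, S. Peng and Y. Song, Stein type characterization for $G$-normal distributions, *Electron. Commun. Probab.* 22 (2017); arXiv:1603.04611. Numbering and comments refer to the 2016 arXiv text.

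[4] N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.

[5] N. V. Krylov, On Shige Peng's central limit theorem, *Stochastic Process. Appl.* 130 (2020).

[6] P. Milgrom and I. Segal, Envelope theorems for arbitrary choice sets, *Econometrica* 70 (2002), 583–601.

[7] Z. Pei, S. Peng, X. Yue and X. Zheng, Responsive distribution of $G$-normal random variables, arXiv:2604.09103 (2026).

[8] S. Peng, *Nonlinear Expectations and Stochastic Calculus under Uncertainty*, Springer, 2019.

[9] Y. Song, Some properties on $G$-evaluation and its applications to $G$-martingale decomposition, *Sci. China Math.* 54 (2011); arXiv:1001.2802.

[10] Y. Song, Normal approximation by Stein's method under sublinear expectations, *Stochastic Process. Appl.* 130 (2020); arXiv:1711.05384.

[11] Y. Song, Stein's method for law of large numbers under sublinear expectations, arXiv:1904.04674 (2019).

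[12] Y. Song, A Berry–Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem, arXiv:2610.15419 (2026).

[13] C. Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, vol. II, 1972, 583–602.
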